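\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\title{Monotonicity of the speed of the tree builder random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\dist}[2]{{\rm dist}(#1,#2)}
\newcommand{\Geo}{{\rm Geo}}
\newcommand{\Ber}{{\rm Ber}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
The Tree Builder Random Walk attaches a random number of leaves to its position before each step, and it escapes from the root at a positive speed. We study whether more leaves make it faster. For the continuous-time walk, in which leaves arrive at rate $m$ and the leaf law is geometric, we prove that the speed is strictly increasing on the whole range $0<m<\infty$. For Bernoulli leaves we prove that the speed is strictly increasing near $p=0$. We also show that the speed is not monotone for stochastic domination: extra leaves can slow the walker down. The proofs rest on an exact formula for the speed in terms of a stochastically monotone Markov chain on the integers.
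\end{abstract}
\maketitle

\section{Introduction}

A walker that builds its own tree is affected in two opposite ways by each new leaf. The leaf opens a route away from the root, but it usually grows into a dead end in which time is lost. In this paper we ask which effect wins.

For Bernoulli leaves, the question of whether the speed increases with $p$ is posed in \cite[Section 7]{R}, following a suggestion of Y.~Peres to study the speed as a function of $p$. Simulations support a positive answer. To our knowledge, no monotonicity theorem was available for any family of leaf laws. We settle the question for the continuous-time version of the model. We answer it for Bernoulli leaves when $p$ is small, and we show that the answer is negative for general leaf laws. We do not prove monotonicity in the Bernoulli case on all of $(0,1]$.

\subsection{The Tree Builder Random Walk (TBRW)}
Let $Q$ be a probability distribution on $\mathbb N=\{0,1,\dots\}$. The $Q$-TBRW is a process $\{(T_n,X_n)\}_n$, where $T_n$ is a tree with root $o$ and $X_n$ is one of its vertices. At each step, an independent $Q$-distributed number of leaves is attached to $X_n$, and then the walker jumps to a uniformly chosen neighbor. We start from a single edge $\{o,x\}$ with $X_0=x$, and we write $H_o$ for the hitting time of $o$.

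\subsubsection{The TBRW in Continuous Time}
Suppose that the walker jumps at rate $1$ and that single leaves are attached to its position at rate $m$. The number of leaves added between two jumps then has the law
\[
\Geo(m)(k)=\frac{m^k}{(1+m)^{k+1}},\qquad k\in\mathbb N .
\]
So the jump chain is the $\Geo(m)$-TBRW, and the two processes have the same speed. The same chain arises when a coin decides whether the walker adds a leaf or moves.

\subsubsection{The Speed}\label{sss:speed}
Ballisticity was proved in \cite{FIORR} for Bernoulli leaves and in \cite{IRVZ} in general. We use the following facts from \cite[Theorems 1--3]{R}, valid for $Q\neq\delta_0$. Almost surely,
\[
\frac{\dist{X_n}{o}}{n}\longrightarrow v(Q)>0 ,
\]
and $P(H_o=\infty)>0$. There are renewal times $\tau_1<\tau_2<\cdots$ such that $\dist{X_t}{o}>n$ for all $t\ge\tau_n$. Their increments are independent, integrable, and identically distributed from the second one on.

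The speed is continuous in $Q$ by \cite{R}, and Alves and Ribeiro \cite{AR} showed that $v(\Ber(p))$ is analytic on $(0,1]$. Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS} located the phase transition of a biased version of the model, and showed that transience is monotone in $Q$. The couplings in \cite{R,BCCLS} freeze one walker while the other moves, so they do not compare speeds. For the related problem of biased walks on Galton--Watson trees, see \cite{A,BFS,MSZ}.

\subsubsection{Notation and Conventions}
We write $g$ for the generating function of $Q$ and $m$ for its mean. We always assume $0<Q(0)<1$ and $m<\infty$. The words increasing and decreasing are meant in the weak sense. For sequences, $\langle x,y\rangle=\sum_{k\ge0}x(k)y(k)$.

Let $\pp_k(z)=e^{-z}z^k/k!$. For a sequence $x$ and a function $\phi$ on $[0,\infty)$, put
\[
\hat x(z)=\sum_{k\ge0}x(k)\pp_k(z),\qquad \phi^\vee(k)=\int_0^\infty\phi\,\pp_k .
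\]
We often use $\pp_k'=\pp_{k-1}-\pp_k$ and $z\pp_k=(k+1)\pp_{k+1}$. Since $\pp_{k+1}/\pp_k$ is increasing, we have the following standard facts, see \cite{K}.
\begin{enumerate}[label=(P\arabic*)]
\item If $x\ge0$ and $h$ is monotone, then $\widehat{hx}/\hat x$ is monotone in the same direction. The same holds for $(h\phi)^\vee/\phi^\vee$ when $\phi\ge0$. In particular, $\hat x$ is log-concave when $x$ is.
\item If $x$ is first nonnegative and then nonpositive, so is $\hat x$.
\end{enumerate}

\subsection{Main Results: Monotonicity of the Speed.}
Our main result holds for every growth rate.

\begin{theorem}[The Geometric Case]\label{t:geo}
The function $m\mapsto v(\Geo(m))$ is differentiable on $(0,\infty)$, and its derivative is strictly positive everywhere.
\end{theorem}

The second result concerns the original Bernoulli question.

\begin{theorem}[The Bernoulli Case]\label{t:ber}
Let $v(p)=v(\Ber(p))$. Then
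\[
\lim_{p\to0}\frac{p\,v'(p)}{v(p)}=+\infty .
\]
In particular, $v$ is strictly increasing on $[0,p_0]$ for some $p_0>0$.
\end{theorem}

It follows that $v(p)=o(p^n)$ for every $n$. Together with \cite{AR}, it also follows that $v'$ has at most finitely many zeros in $(0,1]$.

One might hope to obtain these theorems from a general comparison between ordered leaf laws. The third result shows that no such comparison exists.

\begin{theorem}[More leaves can be slower]\label{t:counter}
For every sufficiently small $m>0$ there is a law $Q'$ with exponential tails such that $Q'$ stochastically dominates $\Geo(m)$ and $v(Q')<v(\Geo(m))$.
\end{theorem}

\subsection{Main Results: A Formula for the Speed.}
Given a sequence $x$ with values in $[0,1]$, let $\psi_x$ solve
\begin{equation}\label{eq:ode}
\psi'=-\psi\Big(\frac1{g(\psi\hat x)}-1\Big),\qquad\psi(0)=1 .
\end{equation}
Set $\cF(x)(0)=1$ and $\cF(x)(k+1)=\psi_x^\vee(k)$. The map $\cF$ preserves order, so $\cF^n(\mathbf 1_{\{0\}})$ increases to a fixed point $q$. Put
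\begin{gather*}
r(k)=q(k)-q(k+1),\qquad \chi=\hat q,\qquad\psi=\psi_q,\qquad F=\psi\chi,\\
\Phi=\frac1{g(F)}-1,\qquad\Psi=\frac{Fg'(F)}{g(F)^2},\qquad
S(z,y)=\frac{\psi(z)}{\chi(y)}\,\Psi(y)\exp\int_y^z\Psi\quad(y\le z).
\end{gather*}
Finally, define an operator $\cS$, a nonnegative matrix $A$ and a sequence $\nu$ by
\[
\cS x(z)=\int_0^zS(z,y)\hat x(y)\,dy,\qquad Ax=(\cS x)^\vee,\qquad\nu=S(\cdot,0)^\vee .
\]

\begin{theorem}[Formula for the Speed]\label{t:formula}
There is a unique sequence $l\ge0$ with $lA=l$ and $\langle l,r\rangle=1$. Moreover,
\[
v(Q)=\frac{m}{\langle l,\nu\rangle}.
\]
\end{theorem}

\subsection{Technical Challenges and Proof Ideas}
We close the introduction with an outline of the argument.

\medskip
\noindent\underline{\it Counting crossings.}
Describing a walk through its edge local times goes back to Kesten, Kozlov and Spitzer \cite{KKS}. For the TBRW this was done in \cite{BCCLS}, with one urn at each vertex. We run these urns in continuous time, in the manner of Athreya and Karlin \cite{AK}, which leads to \eqref{eq:ode}. We then follow the local times along a single line of descent, as A\"id\'ekon and de Raph\'elis \cite{AdR} do on Galton--Watson trees. This gives a monotone Markov chain, the \emph{spine chain}, whose stationary law is $lr$.

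\medskip
\noindent\underline{\it Two competing terms.}
We differentiate Theorem \ref{t:formula} through the Poisson equation of the spine chain, a classical device \cite{S}. The derivative is the difference of a gain and a loss. To compare them, we subtract the effect of an infinitesimal affine change of the local time $z$. For a suitable choice of this change, log-concavity gives the main term the right sign. What remains is a positive boundary term at $z=0$ and an error. For geometric leaves, their comparison reduces to the positivity of one quadratic polynomial.

\section{The Spine Chain: Proof of Theorem \ref{t:formula}}

The next lemma gives the probabilistic meaning of $q$, $A$ and $\nu$. We prove it at the end of this section. Let $\mathcal V_n$ be the number of times $t<H_o$ with $\dist{X_t}{o}=n+1$.

\begin{lemma}\label{l:count}
We have $r(0)=P(H_o=\infty)$, and $(A^n\nu)(0)=m\,E[\mathcal V_n]$ for all $n\ge0$.
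\end{lemma}

In particular $r(0)>0$. Since $\chi'=-\hat r$, the function $F$ decreases strictly from $1$, so $\Phi$ increases from $0$ and $\psi$ decays exponentially. As $\Psi\le CF$, we get
\begin{equation}\label{eq:decay}
S(z,y)\le C\psi(z)\psi(y).
\end{equation}
This bound justifies the integrations by parts below. We write
\[
U=-\log\psi,\quad V=-\log\chi,\quad W=U+V,\quad\rho=-\psi'=\psi\Phi,\quad R(z)=\Phi(z)e^{-\int_0^z\Psi}.
\]
Then $r=\rho^\vee>0$, $U'=\Phi$ and $\Phi'=\Psi W'$. Hence $R'=\Psi V'e^{-\int_0^z\Psi}$, and $R$ increases from $0$ to a finite limit. These formulas give
\begin{equation}\label{eq:SR}
S(z,y)\hat r(y)=\rho(z)\frac{R'(y)}{R(z)},\qquad S(z,0)=\frac{m\rho(z)}{R(z)} .
\end{equation}
Thus $\cS r=\rho$ and $Ar=r$. We also note that, by (P1),
\begin{equation}\label{eq:ifr}
r(k)/q(k+1)=(\psi\Phi)^\vee(k)/\psi^\vee(k)\quad\text{is increasing in }k.
\end{equation}

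\begin{proof}[Proof of Theorem \ref{t:formula}]
The spine chain has transition matrix $K(k,j)=A(k,j)r(j)/r(k)$. By \eqref{eq:SR}, a transition from $k$ consists of three steps:
\begin{enumerate}
\item sample $Z$ with density $\rho\,\pp_k/r(k)$;
\item sample $Y\in[0,Z]$ with distribution function $R(\cdot)/R(Z)$;
\item move to $j$ with probability $r(j)\pp_j(Y)/\hat r(Y)$.
\end{enumerate}
Each step is stochastically increasing in its input, so $K$ preserves decreasing functions. Moreover, $Y$ is always dominated by the law $dR/R(\infty)$, so $\inf_kK(k,0)>0$. By Doeblin's theorem, $K$ is uniformly geometrically ergodic. Its unique stationary law can be written as $lr$, which proves the first claim.

By \eqref{eq:SR} and (P1), $\nu/r$ is decreasing, hence bounded. Lemma \ref{l:count} now gives
\[
m\,E[\mathcal V_n]=r(0)\,K^n(\nu/r)(0)\longrightarrow r(0)\langle l,\nu\rangle .
\]
On the other hand, $n^{-1}\sum_{i<n}\mathcal V_i\to\mathbf 1\{H_o=\infty\}/v$ almost surely. These variables are bounded by $\tau_n/n$, which converges in $L^1$. So their expectations tend to $r(0)/v$, and the formula follows.
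\end{proof}

From now on, $\E$ and $\mathbb P$ refer to the pair $(Y,Z)$ in one transition of the stationary spine chain. Define
\[
L(y)=\int_y^\infty\hat l(z)S(z,y)\,dz,\qquad\kappa(z)=S(z,z),\qquad\Lambda=L(0)=\frac mv .
\]
Then $l=L^\vee$. The density of $Z$ is $\hat l\rho$ and the density of $Y$ is $L\hat r$. For $y\le x\le z$ we have $S(z,y)=S(z,x)S(x,y)/\kappa(x)$, so
\[
J(x):=\mathbb P(Y\le x<Z)=\frac{L(x)\rho(x)}{\kappa(x)} .
\]
With the convention $l(-1)=\Lambda$, we set
\[
b(k)=l(k-1)-l(k)=(-L')^\vee(k).
\]

\subsection{Proof of Lemma \ref{l:count}}
We give each vertex an independent system of clocks. At local time $0$ the vertex has its parent edge, and a $Q$-distributed number of child edges is born. Every edge rings at rate $1$ from its birth. At each ring a $Q$-distributed number of child edges is born, and we call them the offspring of the ringing edge. There is no explosion, since $m<\infty$.

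The $n$th ring selects the edge taken by the walker at its $n$th visit. The edges born at that ring are the leaves added at the next visit. This constructs the TBRW.

\medskip
\noindent\underline{\it The sequence $q$.}
Send the walker repeatedly into the subtree of $x$, and let $N_x$ be the number of excursions that return before the first infinite one. Say that the edge to a child $y$ \emph{blocks} at its $(N_y+1)$th ring. Then $N_x\ge k$ if and only if the parent edge rings $k$ times before any edge blocks.

Put $\bar q(j)=P(N_y\ge j)$. Let $u(t)$ be the probability that neither a child edge of age $t$ nor any of its progeny has blocked. Conditioning on the rings of that edge gives
\begin{equation}\label{eq:real}
u(t)=e^{-t}\sum_j\bar q(j)\frac{\zeta(t)^j}{j!},\qquad\zeta(t)=\int_0^tg(u(s))\,ds .
\end{equation}
Conditioning on the rings of the parent edge gives
\[
P(N_x\ge k+1)=\int_0^\infty e^{-t}g(u(t))\frac{\zeta(t)^k}{k!}\,dt .
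\]
Change variables by $z=\zeta(t)$. The function $z\mapsto e^{z-t}$ solves \eqref{eq:ode} with input $\bar q$, and the last integral equals $\cF(\bar q)(k+1)$.

The same computation shows by induction that $\cF^n(\mathbf 1_{\{0\}})(k)$ is the probability that the first $k$ excursions return without going $n$ levels below $x$. Letting $n\to\infty$ yields $\bar q=q$. In particular $r(0)=P(H_o=\infty)$.

\medskip
\noindent\underline{\it The matrix $A$.}
Consider the child edges whose $(j+1)$th ring occurs when the parent edge has rung exactly $k$ times and no \emph{other} edge has blocked. We claim that their expected number is $A(k,j)$.

Take the family formed by one child edge and its progeny. Let $\Gamma(t)$ be the intensity at age $t$ of $(j+1)$th rings in this family, counted only when no other member has blocked. Put $\Theta(t)=\int_0^tg'(u)\Gamma$. The ringing edge is either the founder or descends from one of the founder's rings, so
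\[
\Gamma=e^{-t}\frac{\zeta^j}{j!}+e^{-t}\sum_{i\ge1}q(i)\frac{\zeta^{i-1}}{(i-1)!}\,\Theta .
\]
This is the linearization of \eqref{eq:real}, that is, $\Theta=\partial\zeta/\partial q(j)$.

The ringing edge descends either from the edges born at time $0$ or from one of the $k$ rings of the parent edge. The expected number is therefore
\[
\int_0^\infty e^{-t}\Big(\Theta\frac{\zeta^k}{k!}\Big)'dt=\int_0^\infty e^{-t}\,\Theta\,\frac{\zeta^k}{k!}\,dt=\int_0^\infty\frac{\partial\psi(z)}{\partial q(j)}\,\pp_k(z)\,dz ,
\]
where we used that $\partial\psi/\partial q(j)=\psi\Theta/\zeta'$ at fixed $z$. Linearizing \eqref{eq:ode} gives $\partial\psi(z)/\partial q(j)=\int_0^zS(z,y)\pp_j(y)\,dy$, which proves the claim.

To count births instead of $(j+1)$th rings, replace $e^{-t}\zeta^j/j!$ by a unit mass at $0$. The result is $\nu(k)$.

\medskip
\noindent\underline{\it Iteration.}
Let $\nu_n(k)$ be the expected number of leaves attached to vertices $n$ levels below $x$ during the $(k+1)$th excursion, counting none if that excursion never starts. We have just seen that $\nu_0=\nu$. The event that the edge to $y$ is counted by $A(k,j)$ is independent of the clocks in the subtree of $y$. Hence $\nu_{n+1}=A\nu_n$. Finally, $\nu_n(0)=mE[\mathcal V_n]$ by Wald's identity. \qed

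\section{The Derivative of the Speed}

By uniform ergodicity, the series $\sum_{n\ge0}\big(K^n(\nu/r)/\Lambda-1\big)$ converges. It defines a bounded decreasing solution $h$ of
\begin{equation}\label{eq:poisson}
hr-A(hr)=\nu/\Lambda-r .
\end{equation}
Define
\[
h_1=\frac{\widehat{hr}}{\hat r},\qquad h_0(z)=\frac1{R(z)}\Big(v+\int_0^zh_1\,dR\Big).
\]
The function $h_1$ is decreasing by (P1), and hence so is $h_0$. We add a constant to $h$ so that $h_0(\infty)=0$. By \eqref{eq:SR} and \eqref{eq:poisson},
\begin{equation}\label{eq:h0}
\rho h_0=S(\cdot,0)/\Lambda+\cS(hr),\qquad(h+1)r=(\rho h_0)^\vee .
\end{equation}
Therefore $h_0\ge0$, $h\ge-1$ and $h_1\ge-1$.

For a function $\phi(z,y)$, put
\[
\cN[\phi]=\int_0^\infty\hat l(z)\Big(\frac{S(z,0)\phi(z,0)}{\Lambda}+\int_0^zS(z,y)\phi(z,y)\widehat{hr}(y)\,dy\Big)dz .
\]
For a function $\phi$ of one variable, this gives
\begin{equation}\label{eq:N}
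\begin{gathered}
\cN[\phi(z)]=\E[\phi(Z)h_0(Z)],\qquad \cN[\phi(y)]=\phi(0)+\int\phi\,L\,\widehat{hr},\\
\cN\Big[\int_y^z\phi\Big]=\int\phi\,h_0J .
\end{gathered}
\end{equation}

Consider a family $Q_\theta$ such that $g_\theta(s)$ is smooth near $\{\theta_0\}\times[0,1]$. A dot denotes the derivative in $\theta$ at $\theta_0$, which may be one-sided. Let $\Phi^\circ$ be $\partial_\theta(1/g_\theta)$ evaluated at $F$.

\begin{proposition}\label{p:der}
Suppose that $l$ is strictly decreasing at $\theta_0$ and that $\Phi^\circ\ge0$. Then $q$ and $v$ are differentiable at $\theta_0$. With $d=-\dot q$, we have $d\ge0$ and
\begin{equation}\label{eq:d}
\psi\dot U=\cS d+\frac{\rho}{R}\int_0^zR\,\frac{\Phi^\circ}{\Phi},\qquad d(k+1)=(\psi\dot U)^\vee(k).
\end{equation}
Moreover,
\begin{equation}\label{eq:der}
\frac{\dot v}{v}=\frac{\dot m}{m}+I-\cN[\dot S/S],\qquad
I:=\int J\frac{\Phi^\circ}{\Phi}=\int(-L')\hat d=\int(-\hat l\,')\psi\dot U .
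\end{equation}
\end{proposition}

\begin{proof}
\noindent\underline{\it Differentiability of $q$.}
For $(\theta,x)$ near $(\theta_0,q)$ in $\mathbb R\times\ell^\infty$, the solution of \eqref{eq:ode} decays at a uniform exponential rate. So the equation for $\log\psi$ has an integrable Lipschitz constant. By Gronwall's lemma, $\log\psi(z)$ is $C^1$ in $(\theta,x)$, with derivatives $O(1+z)$. Thus $\cF$ is $C^1$.

On sequences vanishing at $0$, the derivative of $\cF$ in $x$ is the operator $\cB$ given by $\cB x(0)=0$ and $\cB x(k+1)=Ax(k)$. It is compact by \eqref{eq:decay}. If $\cB x=tx$ with $x\ne0$, then $lA=l$ gives
\[
|t|\sum_kl(k)|x(k+1)|\le\sum_kl(k+1)|x(k+1)| ,
\]
so $|t|<1$. Hence $\cB$ has spectral radius less than $1$. By the implicit function theorem, the fixed points near $q$ form a $C^1$ branch.

To see that $q_\theta$ lies on this branch, we check that $q_\theta\to q$ in $\ell^\infty$. For the lower bound, use $q_\theta\ge\cF_\theta^n(\mathbf 1_{\{0\}})$ and $q(k)\to0$. For the upper bound, let $x=\sum_n\cB^n\mathbf 1_{\{k\ge1\}}$. For small $\delta>0$ and $\theta$ close to $\theta_0$, we have $\cF_\theta(q+\delta x)\le q+\delta x\le1$, and so $q_\theta\le q+\delta x$.

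Solving $\dot U'=\Psi(\dot U+\dot V)+\Phi^\circ$ with $\dot V=\hat d/\chi$ gives \eqref{eq:d}. In particular $d\ge\cB d$, so $d\ge\cB^nd\to0$.

\medskip
\noindent\underline{\it Differentiability of $v$.}
By the bounds above, $r_\theta$ and $\nu_\theta$ are differentiable in $\ell^1$, and $A_\theta$ is differentiable as an operator from $\ell^\infty$ to $\ell^1$. By \eqref{eq:decay} and \eqref{eq:ifr},
\[
\sup L\le C\sum_k l(k)q(k+1)\le C/r(0).
\]
So the sequences $l_\theta$ are uniformly bounded near $\theta_0$. By the uniqueness in Theorem \ref{t:formula}, they converge pointwise to $l$. Pairing \eqref{eq:poisson} with $l_\theta=l_\theta A_\theta$ yields
\[
\frac{\Lambda_\theta}{\Lambda}-1=\Big\langle l_\theta,\ \frac{\nu_\theta-\nu}{\Lambda}+(A_\theta-A)(hr)-(r_\theta-r)\Big\rangle .
\]
Hence $\dot\Lambda/\Lambda=\cN[\dot S/S]-\langle l,\dot r\rangle$.

Finally, $\langle l,\dot r\rangle=\sum_k l(k)(d(k+1)-d(k))$. By \eqref{eq:d} and $lA=l$, this equals $\int J\Phi^\circ/\Phi$. It also equals $\langle b,d\rangle$, which gives the other two expressions for $I$.
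\end{proof}

\section{The Geometric Case: Proof of Theorem \ref{t:geo}}\label{s:geo}

We treat two families together: $Q=\Geo(m)$ for any $m>0$, and $Q=\Ber(m)$ for sufficiently small $m$. In this section and the next, the dot means $m\,\partial_m$. Thus $\dot m/m=1$ and $\Phi^\circ=\Phi G$, with $G$ as in the following table. The table also defines $w$, $\mu=1-g(0)$, $\lambda$, $\gamma$ and $\bar m$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|cccccc}
 & G & w & \mu & \lambda & \gamma & \bar m\\ \hline
\Geo(m) & 1 & 0 & \frac m{1+m} & \frac m{2+m} & \frac{1+2m}{2m(2+m)} & m\\
\Ber(m) & 1+\Phi & mFG & m & \frac m{2(1-m)^2} & \frac2m & 2m
\end{array}
\]
In both cases $\Phi=m(1-F)G$ and $\Psi=mFG^2$. It follows that $\Phi+\Psi\ge m$ and
\begin{equation}\label{eq:kb}
S(z,y)=\kappa(z)e^{\int_y^z\beta},\qquad\kappa=m\psi^2G^2,\qquad\beta=\Phi+\Psi-2wW' .
\end{equation}
For $\Geo(m)$, simply $\beta\equiv m$ and $\kappa=m\psi^2$. Differentiating $L$ and $\rho=\cS r$ gives
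\begin{equation}\label{eq:L}
-L'=\beta L+\kappa\hat l,\qquad\rho'=\kappa\hat r+(\beta+\kappa'/\kappa)\rho .
\end{equation}

We need the quantities
\begin{align*}
B_0&=\sum_kb(k)r(k), & D_0&=\sum_kk\,b(k)r(k), & c&=D_0/B_0,\\
B_1&=\sum_kb(k+1)r(k), & D_1&=\sum_k(k+1)b(k+1)r(k), & b_*&=-L'(0)/\Lambda .
\end{align*}
Since $B_0=\int(-L')\hat r$ and $B_1=\int\hat l\rho'$, equation \eqref{eq:L} shows that
\begin{equation}\label{eq:B}
B_0-B_1=\E[\beta(Y)]-\E[(\beta+\kappa'/\kappa)(Z)],\qquad b_*=\beta(0)+\frac{m\,l(0)}{\Lambda}.
\end{equation}

Theorem \ref{t:geo} follows from three auxiliary results.

\begin{lemma}\label{l:shape}
\begin{enumerate}[label=(\alph*)]
\item The sequence $r$ is log-concave, and $r(k+1)\ge(1-\mu)r(k)$. Also $V'\le\mu$ and $V''\ge0$.
\item The function $L$ is convex and $L'<0$. Hence $b$ is positive and decreasing, and Proposition \ref{p:der} applies.
\end{enumerate}
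\end{lemma}

\begin{lemma}\label{l:est}
\begin{enumerate}[label=(\alph*)]
\item $\Phi h_0\le\lambda F$.
\item $\dot U(z)\ge(z-\gamma)\Phi(z)$.
\item $D_0+D_1-1=\E[Z-Y]>1/(4\bar m)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{p:main}
Put $\eps=\dot U-(z+c)U'$ and $\eps_1=\dot V-(z+c)V'$. Then
\[
\dot v/v\ge c\,b_*-\cN[\mathfrak s],
\]
where
\begin{equation}\label{eq:s}
\begin{split}
\mathfrak s(z,y)={}&-2(1-w(z))\eps(z)-2\int_y^zw'\eps+2w(y)\eps_1(y)\\
&+2(G(y)-1)+\int_y^z(G-1)(2w+\Phi).
\end{split}
\end{equation}
\end{proposition}

We first deduce the theorem. The three results are proved in the subsections that follow.

\begin{proof}[Proof of Theorem \ref{t:geo}]
Let $f=\E[F(Z)]$. Here $\mathfrak s=-2\eps(z)$, and $\eps\ge-(c+\gamma)\Phi$ by Lemma \ref{l:est}(b). So Proposition \ref{p:main}, \eqref{eq:N} and Lemma \ref{l:est}(a) give
\begin{equation}\label{eq:goal}
B_0\,\frac{\dot v}{v}\ge D_0\,(b_*-2\lambda f)-2\gamma\lambda fB_0 .
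\end{equation}
We bound $D_0$, $b_*$ and $B_0$ in turn.

By Lemma \ref{l:shape}(a), $D_1\le(1+m)D_0$. Lemma \ref{l:est}(c) then gives
\[
D_0\ge\frac{m+1/4}{m(2+m)} .
\]
By \eqref{eq:L} and $\hat l\le l(0)$, we have $\Lambda-l(0)=\int(mL+m\psi^2\hat l\,)e^{-y}dy\le2m\,l(0)$. Hence
\[
b_*\ge m+\frac m{1+2m}=\frac{2m(1+m)}{1+2m}>2\lambda .
\]
Since $\kappa\hat l$ is decreasing, \eqref{eq:L} gives $L''\ge-mL'$. Therefore
\[
b(k)-b(k+1)=\int L''\pp_{k+1}\ge m\,b(k+1),
\]
and so $B_0-B_1\ge mB_1$. By \eqref{eq:B}, $B_0-B_1=2\E[\Phi(Z)]=2m(1-f)$. Consequently
\[
B_0\le2(1+m)(1-f).
\]

Insert these three bounds in \eqref{eq:goal} and write $\xi=1-f$. We obtain
\begin{align*}
(2+m)^2B_0\frac{\dot v}{v}&\ge\Big(m+\frac14\Big)\Big(\frac{2(1+m+m^2)}{1+2m}+2\xi\Big)-2(1+2m)(1+m)\xi(1-\xi)\\
&=2(1+2m)(1+m)\xi^2-\Big(4m^2+4m+\frac32\Big)\xi+\frac{(4m+1)(1+m+m^2)}{2(1+2m)} .
\end{align*}
The discriminant of this polynomial in $\xi$ is
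\[
\Big(4m^2+4m+\frac32\Big)^2-4(1+m)(4m+1)(1+m+m^2)=-\Big(4m^3+12m^2+12m+\frac74\Big).
\]
It is negative for every $m>0$. Hence $\dot v>0$.
\end{proof}

\subsection{Proof of Lemma \ref{l:shape}}
(a) Since $\Phi$ is increasing, $-\rho'\le\Phi\rho\le(1/g(0)-1)\rho$. As $r(k)-r(k+1)=\int(-\rho')\pp_{k+1}$, this gives $r(k+1)\ge(1-\mu)r(k)$. Summing, we get $r\le\mu q$, that is, $V'=\hat r/\chi\le\mu$. By \eqref{eq:ifr} and (P1), $V'$ is increasing.

For log-concavity it suffices to treat the iterates $\cF^n(\mathbf 1_{\{0\}})$. For the rest of part (a), let $q$ be an iterate whose difference sequence $r$ is log-concave. Its tail sequence $q$ is then log-concave too. Define $\psi,\rho,\zeta$ from this $q$, and let $\tilde r=\rho^\vee$ be the difference sequence of $\cF(q)$. We must show that $\tilde r$ is log-concave. We use that the primitive of a log-concave function is log-concave.

For $\Ber(m)$ we work in the variable $t$ of \eqref{eq:real}. The functions $\mathfrak q(z)=e^z\hat q(z)$ and $\mathfrak r(z)=e^z\hat r(z)=\mathfrak q(z)-\mathfrak q'(z)$ are log-concave by (P1). Below, they and their derivatives are evaluated at $\zeta(t)$. Put $\eta=1-\zeta'$ and $\varphi=me^{-t}\mathfrak q'$. From $\zeta'=1-m+me^{-t}\mathfrak q$ we get
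\[
\eta'=me^{-t}\mathfrak r+\varphi\eta\ge0,\qquad-\varphi'=me^{-t}(\mathfrak r'+\eta\,\mathfrak q'')\ge0 .
\]
Thus $\eta(t)=e^{\int_0^t\varphi}\int_0^ta$, where $a(t)=me^{-t-\int_0^t\varphi}\,\mathfrak r$. Moreover,
\[
(\log a)''\le-\varphi'-\frac{\mathfrak r'}{\mathfrak r}\eta'=me^{-t}\eta\,\frac{\mathfrak q\mathfrak q''-(\mathfrak q')^2}{\mathfrak r}\le0 .
\]
So $\eta$ is log-concave.

Now $\tilde r(k)=\int\eta e^{-t}\zeta^k/k!\,dt$. Let $E_k$ denote the average with respect to this integrand. These laws increase stochastically with $k$. An integration by parts gives
\[
\frac{\tilde r(k-1)}{\tilde r(k)}=\frac{E_k[1-\eta'/\eta]}{E_{k-1}[\zeta']} .
\]
The numerator is positive and increasing in $k$, and the denominator is positive and decreasing. Hence $\tilde r$ is log-concave.

For $\Geo(m)$, the function $\rho=m\psi^2e^{mz}\int_0^ze^{-my}\hat r(y)\,dy$ is a product of log-concave functions. The last argument applies with $(\rho(z),z)$ in place of $(\eta(t),\zeta(t))$.

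\medskip
(b) For $\Geo(m)$ we have $\beta\equiv m$ and $\kappa'\le0$. For $\Ber(m)$, both $w$ and $W'$ are $O(m)$, and $w'=-w(1-w)W'$. Differentiating \eqref{eq:kb} gives
\begin{equation}\label{eq:small}
\beta=m+O(m^2),\qquad\beta'=2w(1-w)W'^2-2wV''\le Cm^3,\qquad\frac{\kappa'}\kappa=2wW'-2\Phi\le Cm^2 .
\end{equation}
In both cases $\beta>0$, so $L'<0$ by \eqref{eq:L}. Then $b>0$, so $\hat l$ is decreasing. Differentiating \eqref{eq:L} once more,
\[
L''\ge(\beta^2-\beta')L+(\beta-\kappa'/\kappa)\kappa\hat l\ge0 .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{l:est}}
(a) Since $h_0(\infty)=0$ and $h_1\ge-1$,
\[
\Phi(z)h_0(z)=-\frac{\Phi(z)}{R(z)}\int_z^\infty h_1\,dR\le\int_z^\infty\Psi(y)V'(y)e^{-\int_z^y\Psi}dy .
\]
As $V'\le\mu$, the choice of $\lambda$ gives
\[
\Psi V'\le\lambda F(m+V')\le\lambda F(\Phi+\Psi+V').
\]
So the integrand is at most $-\lambda\,\partial_y\big(F(y)e^{-\int_z^y\Psi}\big)$, and (a) follows.

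\medskip
(b) Set $r(-1)=0$ and $\nabla r(k)=r(k)-r(k-1)$. Define
\[
\Delta=\psi\dot U-(z-\gamma)\rho,\qquad x(k)=d(k)-kr(k)+\gamma r(k-1),\qquad\varsigma(k)=(k+\gamma)\nabla r(k).
\]
Then $x(0)=0$ and $x(k+1)=\Delta^\vee(k)$. By \eqref{eq:SR} and an integration by parts,
\[
\frac\rho R\int_0^zR=z\rho-\int_0^zS(z,y)\,y\,\hat r(y)\,dy .
\]
Here $y\hat r(y)=\sum_kkr(k-1)\pp_k(y)$. So \eqref{eq:d} and $G\ge1$ give $\Delta\ge\cS x+\cS\varsigma$.

It is therefore enough to show that $\cS\varsigma\ge0$. Indeed, this implies $x\ge\cB x$. Then $x\ge\cB^nx\to0$, and so $\Delta\ge0$, which is (b).

With $\omega(y)=e^{-\int_0^y\beta}$, we have $\cS\varsigma(z)=S(z,0)\int_0^z\omega\hat\varsigma$. By log-concavity of $r$ and (P2), $\hat\varsigma$ is first nonnegative and then nonpositive. So we only need $\int_0^\infty\omega\hat\varsigma\ge0$. Since $\omega^\vee(k)-\omega^\vee(k+1)=(\beta\omega)^\vee(k+1)$, summation by parts gives
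\[
\int_0^\infty\omega\hat\varsigma\ge\sum_kr(k)\,\omega^\vee(k+1)\big((k+\gamma)\inf\beta-1\big).
\]
For $\Ber(m)$ every term is nonnegative, because $\gamma\inf\beta\ge1$.

For $\Geo(m)$ we have $\omega^\vee(k+1)=(1+m)^{-k-2}$. We must show that the mean of $k$ under the weights $r(k)(1+m)^{-k}$ is at least
\[
\frac1m-\gamma=\frac3{2m(2+m)} .
\]
Since $r=\rho^\vee$, this mean is $(1+m)^{-1}$ times the mean of $z$ under $\rho e^{-\mu z}$. Put $\alpha=m+\mu=m(2+m)/(1+m)$. Then
\[
\rho(z)e^{-\mu z}=m\big(\psi(z)e^{mz}\big)^2e^{-\alpha z}\int_0^ze^{-\alpha y}\big(e^{\mu y}\hat r(y)\big)dy .
\]
The function $\psi e^{mz}$ is increasing because $\Phi\le m$, and $e^{\mu y}\hat r$ is increasing by Lemma \ref{l:shape}(a). So $\rho e^{-\mu z}$ is an increasing function times $e^{-\alpha z}(1-e^{-\alpha z})$. Its mean is therefore at least $3/(2\alpha)$, as required.

\medskip
(c) We have $\E Z=\sum_kk\,l(k-1)r(k)$ and $\E Y=\sum_k(k+1)l(k+1)r(k)$. Subtracting gives the identity.

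For the inequality, note that $\kappa\le\bar m$ and $\beta\le\bar m$. The density
\[
L(y)\sum_k\pp_k(y)\pp_k(z)\rho(z)
\]
has the laws of $Y$ and $Z$ as marginals, and under it $\hat l(z)/L(y)$ has mean $1$. By Jensen's inequality, $\E\log\hat l(Z)\le\E\log L(Y)$. Both sides are finite, because $L$ and $\hat l$ are bounded and $x\log x$ is locally bounded.

Next, $\mathbb P(Z>z\mid Y=y)=L(z)e^{\int_y^z\beta}/L(y)$. Evaluated at $(Y,Z)$, this is a uniform random variable, so
\[
\E\log L(Z)-\E\log L(Y)=-1-\E\int_Y^Z\beta .
\]
Let $s=\bar m\,\E[Z-Y]=\bar m\int J$. By Jensen's inequality again,
\[
s\ge\E\big[L(Z)/\hat l(Z)\big]\ge\exp\big(\E\log L(Z)-\E\log L(Y)\big)\ge e^{-1-s}.
\]
Since $e^{-5/4}>1/4$, this forces $s>1/4$. \qed

\subsection{Proof of Proposition \ref{p:main}}
Put $\sigma(z)=z+c$, and consider the derivation
\[
\mathfrak D=m\partial_m-\sigma(z)\partial_z-\sigma(y)\partial_y ,
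\]
so that $\eps=\mathfrak DU$ and $\eps_1=\mathfrak DV$.

\medskip
\noindent\underline{\it Step 1: $\mathfrak s=\mathfrak D\log S-1$.}
The formulas for $\Phi$ and $\Psi$ give
\[
\mathfrak D\log\Psi=1+2(G-1)-(1-2w)(\eps+\eps_1),\qquad\eps'=(G-1)\Phi+\Psi(\eps+\eps_1).
\]
We also have $\mathfrak D\int_y^z\Psi=\int_y^z(\mathfrak D\Psi-\Psi)$. By the definition of $S$,
\begin{align*}
\mathfrak D\log S-1={}&-\eps(z)+\eps_1(y)+2(G(y)-1)-(1-2w(y))(\eps+\eps_1)(y)\\
&+\int_y^z\Big((G-1)\big(2\Psi+(1-2w)\Phi\big)-(1-2w)\eps'\Big).
\end{align*}
Integrate the last term by parts, and use that $\Psi=w(1+\Phi)$ in the Bernoulli case. The result is \eqref{eq:s}.

\medskip
\noindent\underline{\it Step 2: Integration by parts.}
By Step 1 and \eqref{eq:kb},
\[
\dot S/S=\mathfrak s+1+\sigma(z)(\beta+\kappa'/\kappa)(z)-\sigma(y)\beta(y).
\]
By \eqref{eq:h0}, we have $(\rho h_0)'=\kappa\widehat{hr}+(\beta+\kappa'/\kappa)\rho h_0$ and $(\rho h_0)(0)=m/\Lambda$. Using \eqref{eq:N}, \eqref{eq:L} and \eqref{eq:B},
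\begin{align*}
\cN[\dot S/S]-\cN[\mathfrak s]&=\int\hat l\,\big((\sigma\rho h_0)'-\sigma\kappa\widehat{hr}\big)-c\beta(0)-\int\sigma\beta L\,\widehat{hr}\\
&=\int\sigma(-\hat l\,')\rho h_0-\int\sigma(-L')\widehat{hr}-c\,b_* .
\end{align*}
Since $-\hat l\,'=\sum_kb(k+1)\pp_k$, the last two integrals are respectively
\[
\sum_k(h(k)+1)r(k)\big(kb(k)+cb(k+1)\big)\quad\text{and}\quad\sum_kh(k)r(k)\big((k+1)b(k+1)+cb(k)\big).
\]
Their difference is $\Sigma+D_1+cB_0=\Sigma+D_1+D_0$, where
\[
\Sigma=\sum_k(h(k)+1)\,t_k,\qquad t_k=r(k)\big((k-c)b(k)-(k+1-c)b(k+1)\big).
\]
Moreover, $1+I\ge1+\E[Z-Y]=D_0+D_1$. So \eqref{eq:der} gives
\[
\dot v/v\ge c\,b_*-\Sigma-\cN[\mathfrak s].
\]

\medskip
\noindent\underline{\it Step 3: $\Sigma\le0$.}
The sequence $h+1$ is nonnegative and decreasing. It therefore suffices to show that $\sum_{k\le n}t_k\le0$ for every $n$. If $n\le c$, then every term is nonpositive, because $b$ is positive and decreasing. If $n>c$, summation by parts gives
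\[
\sum_{k\le n}t_k\le\sum_{k\le n}(k-c)b(k)\nabla r(k).
\]
Let $j$ be the smallest integer greater than $c$, and put $\delta=\nabla r(j)/r(j)$. The ratio $\nabla r/r$ is decreasing by Lemma \ref{l:shape}(a).

Suppose that $\delta\ge0$. For all $k$ we have $(k-c)\nabla r(k)\le\delta(k-c)r(k)$. So the sum is at most $\delta\sum_{k\le n}(k-c)b(k)r(k)\le\delta(D_0-cB_0)=0$.

Suppose that $\delta<0$. The terms with $k\ge j$ are then nonpositive. For $k<j$, the weights $(c-k)b(k)$ are nonnegative and decreasing, and the partial sums of $\nabla r$ are positive. By Abel summation, $\sum_{k<j}(k-c)b(k)\nabla r(k)\le0$. This completes the proof. \qed

\section{The Bernoulli Case: Proof of Theorem \ref{t:ber}}

For Bernoulli leaves, the remaining terms of \eqref{eq:s} must be controlled. We use the lemma below, which also serves in the next section. From now on, constants do not depend on $m$.

\begin{lemma}\label{l:small}
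For both families, as $m\to0$:
\begin{enumerate}[label=(\alph*)]
\item $J\le Cm^{-1}\hat l\rho$;
\item $B_0\to0$.
\end{enumerate}
For $\Geo(m)$ we also have
\begin{enumerate}[label=(\alph*),start=3]
\item $\Lambda r(0)\le Cm^3$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:ber}]
Here $p=m$. We estimate the terms of $\cN[\mathfrak s]$ using \eqref{eq:N}.

The first two terms of \eqref{eq:s} contribute
\[
-2\int\eps h_0\big((1-w)\hat l\rho+w'J\big).
\]
Since $-Cm^2\le w'\le0$, Lemma \ref{l:small}(a) shows that the bracket lies between $0$ and $\hat l\rho$. By Lemma \ref{l:est}(a) and (b), the contribution is at most
\[
2(c+\gamma)\lambda\le c\,(m+Cm^2)+C .
\]

Since $\eps_1(0)\le0$, the third term contributes at most
\[
2m\int LG\psi\,\widehat{hr}\,\big(\hat d-(y+c)\hat r\big).
\]
We have $-m\le\widehat{hr}\le\lambda$, by $h\ge-1$, \eqref{eq:h0} and Lemma \ref{l:est}(a). We also have $L\le-2L'/m$ by \eqref{eq:L}. So the contribution is at most
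\[
Cm^2\int L\big(\hat d+y\hat r+c\hat r\big)\le Cm(I+D_1)+Cm^2c\le C'mD_0+Cm^2c .
\]
In the last step we used $I\le2\E[Z-Y]\le2(D_0+D_1)$ and $D_1\le2D_0$.

The fourth term contributes $2\cN[\Phi(y)]\le2\cN[\Phi(z)]\le2\lambda$, because $\Phi'\ge0$. By Lemma \ref{l:small}(a), the fifth contributes at most $Cm\int\Phi h_0J\le C'm$.

Finally, convexity of $L$ gives $b(0)\le b_*\Lambda$, that is, $l(0)/\Lambda\ge1-b_*$. So \eqref{eq:B} and \eqref{eq:small} give $b_*=2m+O(m^2)$. For small $m$, Proposition \ref{p:main} now yields
\[
\frac{\dot v}v\ge\frac{mc}2-C(1+mD_0).
\]
By Lemma \ref{l:est}(c), $mD_0\ge1/24$. Hence
\[
\frac{\dot v}v\ge mD_0\Big(\frac1{2B_0}-C'\Big),
\]
and this tends to infinity by Lemma \ref{l:small}(b).
\end{proof}

\subsection{Proof of Lemma \ref{l:small}}
(a) We must show that $L\le C\psi^2\hat l$.

Suppose that $F(y)\le1/4$. Then $\Phi-\Psi\ge m/4$ on $[y,\infty)$, so
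\[
S(z,y)\le Cm\,\psi(y)^2e^{-m(z-y)/4}.
\]
The claim follows by integration, since $\hat l$ is decreasing.

Suppose that $F(y)>1/4$, so that $\psi(y)>1/4$. The value $\hat l(y)$ is the average of $L$ under the density $\sum_k\pp_k(y)\pp_k(\cdot)$, which has mean $y+1$. By convexity and \eqref{eq:L},
\[
\hat l(y)\ge L(y)+L'(y)\ge L(y)-2m\big(L(y)+\hat l(y)\big).
\]
Thus $L(y)\le2\hat l(y)$ for small $m$.

\medskip
(b) Let $n=\lfloor1/(10m)\rfloor$. Since $b(k)\le b_*\Lambda\le3m\Lambda$, we have $l(k)\ge\Lambda/3$ for $k\le2n$. By Lemma \ref{l:shape}(a), $r(k+i)\ge r(k)/2$ for $0\le i\le n$. As $\langle l,r\rangle=1$, we get
\begin{equation}\label{eq:r1}
\Lambda r(k)\le6/n\qquad\text{for }k\le n.
\end{equation}

Next take $k=\lfloor n/2\rfloor$ and $i=\lfloor\sqrt k\rfloor$. For $y\le z\le n$ we have $S(z,y)\ge m\psi(n)^2\ge m/C$. By Stirling's formula,
\[
A(k,k+i)\ge\frac mC\int_k^{k+1}\pp_k\int_{k-1}^k\pp_{k+i}\ge\frac{m^2}{C'} .
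\]
Since $Ar=r$, this gives $r(k+i)\le C'm^{-2}r(k)$. By log-concavity,
\begin{equation}\label{eq:r2}
\sup_{j\ge n}\frac{r(j+1)}{r(j)}\le(C'm^{-2})^{1/i}=1+o(1).
\end{equation}
Now write $B_1=\sum_kl(k)\nabla r(k)$. Since $r$ is unimodal, the terms with $k\le n$ add up to at most $\Lambda\max_{k\le n}r(k)\le6/n$. By \eqref{eq:r2}, the other terms add up to at most $o(1)$. Hence $B_1\to0$. Finally, $B_0=B_1+O(m)$ by \eqref{eq:B}.

\medskip
(c) By \eqref{eq:r1} and \eqref{eq:r2}, $\Lambda r(j)\le Cm\,(11/10)^j$ for all $j$. Let $x(j)=(1+t)^j$ with $m<t<1$, so that $\hat x(y)=e^{ty}$. Since $S(z,y)\le me^{m(z-y)}$,
\[
Ax(k)\le\frac m{t-m}\,(1-t)^{-k-1}.
\]
Apply this with $t=1/10$ and then with $t=1/9$. We get $\Lambda r(0)=\Lambda(A^2r)(0)\le Cm^3$. \qed

\section{A Counter-example: Proof of Theorem \ref{t:counter}}

The idea is that a huge group of leaves acts as a trap. The walker keeps trying fresh leaves, and each try succeeds only with the very small probability $r(0)$.

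In the continuous-time model, add groups of $N$ leaves at rate $\theta$, on top of the single leaves at rate $m$. The resulting law $Q_\theta$ has exponential tails, dominates $Q_0=\Geo(m)$, and has generating function
\[
g_\theta(s)=\frac1{1+m(1-s)+\theta(1-s^N)} .
\]
In this section the dot is the right derivative at $\theta=0$. We show that $\dot v<0$ when $m$ is small and $N$ is large.

The mean of $Q_\theta$ is $m+\theta N$. We have $\Phi^\circ=1-F^N$ and $\Psi=mF+\theta NF^N$. Differentiate $\log S$ and use $\Psi\dot W=\dot U'-\Phi^\circ$. This gives
\[
\dot S/S=-2\dot U(z)+\frac NmF(y)^{N-1}+\int_y^z\big(NF^N+1-F^N\big).
\]
In \eqref{eq:der}, the term $N/m$ cancels against the value at $y=0$ in \eqref{eq:N}. Using $h\ge-1$ and $h_0\ge0$, we are left with
\[
\frac{\dot v}v\le I+2\E[\dot U(Z)h_0(Z)]+\frac Nm\int F^{N-1}L\hat r-N\int F^Nh_0J .
\]
We bound the four terms.

Since $S(z,0)\ge m\psi(z)$, we have $\int\hat l\psi\le\Lambda/m$. Lemma \ref{l:small}(a) then gives
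\[
I\le\int\frac J\Phi\le\frac Cm\int\hat l\psi\le\frac{C\Lambda}{m^2}.
\]

By \eqref{eq:L}, $b(k)\ge m\,l(k)$, so $-\hat l\,'\ge\mu\hat l\ge\lambda\hat l$. As $\dot U\ge0$, Lemma \ref{l:est}(a) shows that the second term is at most $2\lambda\int\hat l\psi\dot U\le2I$.

Since $F\le\chi$, $L\le\Lambda$ and $\hat r=-\chi'$, the third term is at most $\Lambda/m$.

For the last term, note that $F(0)=1$ and $F'(0)=-r(0)$. Also $h_0J=L\rho h_0/\kappa\to1$ as $z\to0$. Substituting $z=s/N$ and applying Fatou's lemma,
\[
\liminf_{N\to\infty}N\int F^Nh_0J\ge\frac1{r(0)} .
\]

Together with Lemma \ref{l:small}(c), these bounds give
\[
\limsup_{N\to\infty}\frac{\dot v}v\le\frac{C\Lambda}{m^2}-\frac1{r(0)}\le\frac{C'm-1}{r(0)},
\]
which is negative for small $m$. For such $m$, choose $N$ large and then $\theta>0$ small, and take $Q'=Q_\theta$. \qed

\section{Final Comments}

\subsubsection*{The rest of the Bernoulli range.}
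Monotonicity of $v(\Ber(p))$ on $[p_0,1]$ remains open. Theorem \ref{t:formula} holds for every $p<1$. Our argument, however, treats the terms of \eqref{eq:s} containing $w$ and $G-1$ as errors. They vanish for geometric leaves, and for Bernoulli leaves we control them only when $p$ is small.

\subsubsection*{Other orders on leaf laws.}
By Theorem \ref{t:counter}, stochastic domination does not order speeds. A natural smaller order is thinning, in which each leaf is kept independently with a fixed probability. The geometric and Bernoulli families are both ordered in this way. Does thinning always decrease the speed?

\begin{thebibliography}{99}

\bibitem{A} E.~A\"id\'ekon, \emph{Speed of the biased random walk on a Galton--Watson tree}, Probab. Theory Related Fields 159 (2014).

\bibitem{AdR} E.~A\"id\'ekon and L.~de Raph\'elis, \emph{Scaling limit of the recurrent biased random walk on a Galton--Watson tree}, Probab. Theory Related Fields 169 (2017).

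\bibitem{AR} C.~Alves and R.~Ribeiro, \emph{Exponential bounds and analyticity for the tree builder random walk}, arXiv:2603.28578.

\bibitem{AK} K.~B.~Athreya and S.~Karlin, \emph{Embedding of urn schemes into continuous time Markov branching processes and related limit theorems}, Ann. Math. Statist. 39 (1968).

\bibitem{BFS} G.~Ben Arous, A.~Fribergh and V.~Sidoravicius, \emph{A proof of the Lyons--Pemantle--Peres monotonicity conjecture for high biases}, arXiv:1111.5865.

\bibitem{BCCLS} A.~Blanc-Renaudie, C.~Cazaux, G.~Conchon-Kerjan, T.~Lions and A.~Singh, \emph{A phase transition for the biased tree-builder random walk}, arXiv:2412.20852.

\bibitem{FIORR} D.~Figueiredo, G.~Iacobelli, R.~Oliveira, B.~Reed and R.~Ribeiro, \emph{On a random walk that grows its own tree}, Electron. J. Probab. 26 (2021), no.~6.

\bibitem{IRVZ} G.~Iacobelli, R.~Ribeiro, G.~Valle and L.~Zuazn\'abar, \emph{Tree builder random walk: recurrence, transience and ballisticity}, Bernoulli 28 (2022).

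\bibitem{K} S.~Karlin, \emph{Total Positivity}, Stanford University Press, 1968.

\bibitem{KKS} H.~Kesten, M.~V.~Kozlov and F.~Spitzer, \emph{A limit law for random walk in a random environment}, Compositio Math. 30 (1975).

\bibitem{MSZ} B.~Mehrdad, S.~Sen and L.~Zhu, \emph{The speed of a biased walk on a Galton--Watson tree without leaves is monotonic with respect to progeny distributions for high values of bias}, arXiv:1212.3004.

\bibitem{R} R.~Ribeiro, \emph{Renewal structure of the tree builder random walk}, arXiv:2310.19190.

\bibitem{S} P.~J.~Schweitzer, \emph{Perturbation theory and finite Markov chains}, J. Appl. Probab. 5 (1968).

\end{thebibliography}

\end{document}
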